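\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\wt}{wt}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tv}{\tilde v}
\newcommand{\ol}{\overline}

\begin{document}
\pagestyle{plain}

\title{Partitioning the arborescences of covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arborescence of a directed graph is a spanning tree whose edges point toward a root. Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang used determinants to prove that the generating function for the arborescences of a graph divides the one for any finite cover. Ju, Ni, Wang, and Xiao recently showed that the quotient has nonnegative coefficients. The former authors also sought a correspondence between arborescences of the base and sets of arborescences of the cover which would explain the divisibility. We construct one. An explicit polynomial-time algorithm extracts an arborescence of the base from each arborescence of the cover, and the generating function for the unused edges is the same whichever arborescence is extracted. For regular covers the root may be any prescribed vertex, and for the others it ranges over a fiber. For double covers we obtain a bijection onto pairs consisting of an arborescence and a labeled vector field. The construction adapts the block partitions used by Bennett, Carrillo, Machacek, and Sagan for Lucasnomials, and it applies to all graph fibrations.
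\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite directed graph, with loops and multiple edges allowed, and attach an indeterminate $x_e$ to each edge $e$. The {\em weight} of a collection of edges is the product of their indeterminates. The weight of a set of such collections is the sum of the weights of its members, and we denote both by $\wt$. An {\em arborescence} rooted at $v$ is a choice of one edge leaving each vertex other than $v$ such that following the chosen edges always leads to $v$. Write $A_v(\Gamma)$ for the weight of the set of these arborescences.

A {\em $k$-fold cover} $\tG$ of $\Gamma$ is specified by a $k$-element set $X_u$ for each vertex $u$ and a bijection $f_e:X_u\to X_w$ for each edge $e$ from $u$ to $w$. The elements of $X_u$ are the {\em lifts} of $u$. The vertices of $\tG$ are the lifts, and each $z\in X_u$ is joined to $f_e(z)$ by an edge of weight $x_e$. A {\em deck transformation} is a family of permutations of the sets $X_u$ which commutes with all the $f_e$. The cover is {\em regular} if the deck transformations act transitively on each $X_u$. In particular, every double cover is regular.

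The ratio in the next theorem arose in the work of Galashin and Pylyavskyy on $R$-systems~\cite{gp}. Part (a) is due to Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang~\cite[Theorem 1.3 and Corollary 1.6]{cdh}. Part (b) was their Conjecture 1.7 and was proved by Ju, Ni, Wang, and Xiao~\cite{jnwx}. Our proofs will not use either part.

\begin{thm}[\cite{cdh,jnwx}]
\label{known}
Suppose that $A_v(\Gamma)\neq0$ and that $\tv$ is a lift of $v$.
\begin{enumerate}
\item[(a)] The ratio $A_{\tv}(\tG)/A_v(\Gamma)$ is a polynomial with integer coefficients and does not depend on the choice of $\tv$.
\item[(b)] Its coefficients are nonnegative. \hfill\qed
\end{enumerate}
\end{thm}

Both parts were proved using determinants. In~\cite[Section 2.4]{cdh} the authors look for a combinatorial explanation, in the form of a correspondence which assigns to each arborescence $T$ of $\Gamma$ a set of arborescences of $\tG$. They show by example that the natural attempt, in which one extends a connected lift of $T$, misses some arborescences of the cover, and they leave the problem open. What is wanted is an explicit map $\tau$ from arborescences of the cover to those of the base such that
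\begin{equation}
\label{goal}
\wt\tau^{-1}(T)=\wt T\cdot R
\end{equation}
for a polynomial $R$ which is independent of $T$. Theorem~\ref{known} implies that some such map exists, since one can list all the arborescences of each weight and distribute them arbitrarily. But it gives no rule for finding $\tau(F)$ from $F$. We know of no such rule in the literature, even for double covers. The closest result of this kind is the bijection of Bidkhori and Kishore~\cite{bk} for directed line graphs, where the maps playing the role of the $f_e$ are constant.

Here we give such a rule for every cover. It runs in polynomial time and satisfies~\eqref{goal} on the set of arborescences rooted at the lifts of $v$. If the cover is regular, then it also satisfies~\eqref{goal} on those rooted at any one lift. For double covers we go further and parametrize all the sets $\tau^{-1}(T)$ by the same objects, so that the whole factorization becomes bijective.

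The plan comes from the work of Bennett, Carrillo, Machacek, and Sagan~\cite{bcms} on Lucas analogues. To prove that a denominator divides the weight of a set of tilings, they run a lattice path through each tiling and use it to declare some tiles fixed and the rest free. Tilings with the same fixed tiles form a {\em block}, and the free tiles contribute exactly the denominator to the weight of each block. We will likewise follow paths through an arborescence of the cover in order to declare one edge over each non-root vertex of $\Gamma$ to be free. The free edges form $\tau(F)$, and the weight of the remaining edges determines the block. A difficulty absent from the tiling case is that the free edges cannot be changed in place, because this may create cycles in the cover. So edges will have to be traded between lifts.

We should say how this relates to~\cite{jnwx}. The induction there runs over a class of systems wider than covers, which is closed under contracting an edge over a loop and under eliminating a base vertex. Our recursion is built from reductions of the same two kinds, and we claim no novelty for them at the level of generating functions. What is new is that we carry them out on individual arborescences, and undo them in the base, in such a way that~\eqref{goal} holds.

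The next section contains the bijections which remove one vertex of the base. In Section~\ref{par} we use them to define $\tau$ and prove the partition theorem. Section~\ref{cov} applies it to covers, both directed and undirected, and Section~\ref{dou} gives the bijection for double covers. The last section describes what remains open.

\section{Fibrations and bypasses}
\label{byp}

Our recursion does not preserve the class of covers, so we work more generally. A {\em network} is a finite directed graph $G$ with a {\em root} $r$ such that no edge leaves $r$ and every vertex has a path to $r$. Let $V$ be the set of vertices other than $r$, and let $\cA(G)$ be the set of arborescences rooted at $r$.

A {\em fibration} $X$ over $G$ consists of disjoint nonempty finite sets $X_u$, one for each vertex including $r$, and an arbitrary map $f_e:X_u\to X_w$ for each edge $e$ from $u$ to $w$. Up to the direction of the edges, this is the notion studied by Boldi and Vigna~\cite{bv}. Put $k_u=|X_u|$. A {\em forest} $F$ assigns to each lift $z$ of each $u\in V$ an edge $F(z)$ leaving $u$, in such a way that iterating $z\mapsto f_{F(z)}(z)$ always leads to $X_r$. We say that $z$ {\em holds} the edge $F(z)$. Let $\cF(X)$ be the set of forests, where $\wt F=\prod_z x_{F(z)}$, and let
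$$
Q(X)=\frac{\wt\cF(X)}{\wt\cA(G)}.
$$
The forests of the {\em trivial fibration}, in which every $k_u=1$, are the arborescences of $G$. Fix a linear order on $V$ and a linear order on the lifts. The lifts of the trivial fibration will always be ordered as $V$ is.

Now fix $w\in V$. An edge other than a loop is an {\em entrance} if it ends at $w$ and an {\em exit} if it starts at $w$. Let $E$ be the set of exits, which is nonempty, and let $D=\sum_{g\in E}x_g$. To {\em bypass} $w$, delete it and add a {\em new edge} $eg$ for each entrance $e$ and exit $g$, going from the tail of $e$ to the head of $g$. The result is a network $G'$. Each new edge has its own indeterminate, and a bar will denote the substitution $x_{eg}\mapsto x_ex_g$.

A {\em loop pattern} $B$ assigns loops at $w$ to some of the lifts of $w$ without creating a cycle in $X_w$. Let $|B|$ be the number of these lifts and let $Y=Y_B$ be the set of the other lifts of $w$, so that $|Y|=k_w-|B|\ge1$. Following the loops of $B$ for as long as possible gives a map $\phi:X_w\to Y$. We obtain a fibration $X^B$ over $G'$ by keeping the old sets and maps and putting
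$$
f_{eg}=f_g\circ\phi\circ f_e.
$$
The loops at $w$ used by a forest form a loop pattern. Let $\cF_{B,p}$ be the set of forests of $X$ with loop pattern $B$ in which exactly $p$ lifts hold entrances. Let $\cF_p(X^B)$ be the set of forests of $X^B$ in which exactly $p$ lifts hold new edges.

We will pass from one of these sets to the other one edge at a time. Given $B$ and $S\subseteq Y$, a {\em mixed forest on $S$} is an assignment of the following kind.
\begin{enumerate}
\item Each lift $z$ of a vertex $u\in V\setminus\{w\}$ holds either an edge of $G'$ leaving $u$ or an entrance $e$ leaving $u$. In the second case we call $z$ {\em waiting}, and we require its {\em landing point} $\phi(f_e(z))$ to lie in $S$.
\item Each lift in $S$ holds an exit.
\item Following the edges always leads to $X_r$, where a waiting lift is followed by its landing point.
\end{enumerate}
Thus $\cF_{B,p}$ can be identified with the mixed forests on $Y$ having $p$ waiting lifts and no new edges. Note that only a waiting lift can be followed by an element of $S$. So if $y\in S$ is not a landing point, then the exit it holds is unconstrained.

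Suppose that in a mixed forest the lift $z$ holds an entrance $e$, and that its landing point $y$ holds the exit $g$. Given any exit $h$, we {\em switch at $z$ using $h$} as follows. If the path starting at $f_h(y)$ avoids $z$, then replace $e$ by $eh$. Otherwise replace $e$ by $eg$ and let $y$ hold $h$ in place of $g$.

\begin{lem}
\label{switch}
Fix $S$, a lift $z$, and an entrance $e$ such that $y=\phi(f_e(z))\in S$. Switching at $z$ is a bijection from the pairs consisting of an exit and a mixed forest on $S$ in which $z$ holds $e$, to the mixed forests on $S$ in which $z$ holds a new edge beginning with $e$.
\end{lem}
\begin{proof}
Fix the edges held by all lifts other than $y$ and $z$. We may assume that they create no cycle. Then the path starting at any lift stops at $y$, at $z$, or in $X_r$. Say that an exit $g$ has type $y$, $z$, or $r$ according to where the path starting at $f_g(y)$ stops.

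If $z$ holds $e$ and $y$ holds $g$, then we have a mixed forest exactly when $g$ has type $r$. So the domain consists of the pairs $(g,h)$ of types $(r,r)$, $(r,y)$, and $(r,z)$. If $y$ holds $g'$ and $z$ holds $eh'$, then we have a mixed forest exactly when $(g',h')$ has type $(r,r)$, $(r,y)$, or $(z,r)$. The switch sends $(g,h)$ to itself in the first two cases and to $(h,g)$ in the third.
\end{proof}

Switching removes the waiting lifts at the price of one extra exit each. In the next two results an exit $h$ has weight $x_h$, a forest $F'$ of $X^B$ is given the weight $\wt B\cdot\ol{\wt F'}$, and the weight of a tuple is the product of the weights of its entries.

\begin{prop}
\label{borrow}
For every $B$ and $p$ there is a weight-preserving bijection
$$
\cF_{B,p}\times E^p\longrightarrow \cF_p(X^B)\times E^{|Y|}.
$$
\end{prop}
\begin{proof}
Let $z_1<\dots<z_p$ be the waiting lifts. For $j=1,\dots,p$, switch at $z_j$ using the $j$th of the given exits. The result is a forest of $X^B$ together with an unconstrained exit at each element of $Y$, and we list these exits in the order of $Y$. The $z_j$ and their entrances can be read off from the output, so Lemma~\ref{switch} allows us to reverse each step.
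\end{proof}

Let a star denote the substitution $x_{eg}\mapsto x_ex_g/D$. Summing over $B$ and $p$ gives
$$
\wt\cF(X)=\sum_B\wt B\cdot D^{|Y_B|}\,\bigl(\wt\cF(X^B)\bigr)^*.
$$
For the trivial fibration only the empty loop pattern occurs, so $\wt\cA(G)=D\,(\wt\cA(G'))^*$. Dividing, we find
\begin{equation}
\label{Qrec}
Q(X)=\sum_B\wt B\cdot D^{|Y_B|-1}\,Q(X^B)^*.
\end{equation}
We will also need the bijection itself for the trivial fibration, and we write it as
\begin{equation}
\label{sigma}
\sigma(T,g_1,\dots,g_q)=(T',h).
\end{equation}
Here $T\in\cA(G)$ has $q$ entrances, $T'\in\cA(G')$ has $q$ new edges, and $g_1,\dots,g_q,h$ are exits.

If there are few waiting lifts, then the forest can supply the extra exits itself.

\begin{prop}
\label{self}
If $p\le|Y|$, then there is a weight-preserving bijection
$$
\cF_{B,p}\longrightarrow \cF_p(X^B)\times E^{|Y|-p}.
$$
\end{prop}
\begin{proof}
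Start with $S=Y$ and treat the waiting lifts $z_1<\dots<z_p$ in turn. Each step will delete one element from $S$. Suppose that $z_j$ holds $e$ and that its landing point $y$ holds $g$.
\begin{enumerate}
\item[(i)] If none of $z_{j+1},\dots,z_p$ has landing point $y$, then replace $e$ by $eg$ and delete $y$ from $S$.
\item[(ii)] Otherwise $z_j,\dots,z_p$ have at most $p-j$ distinct landing points, while $|S|=|Y|-j+1>p-j$. Let $y'$ be the smallest element of $S$ which is not among these points. Delete $y'$ from $S$ and switch at $z_j$ using the exit which $y'$ held.
\end{enumerate}
At the end we have a forest of $X^B$, and we list the exits held by the remaining $|Y|-p$ elements of $S$ in order.

The case used at each step and the element deleted depend only on $B$, the $z_j$, and their entrances. These are known from the output. Once they are fixed, a step of type (i) is clearly a bijection between the relevant sets of mixed forests. So is a step of type (ii), by Lemma~\ref{switch} and the fact that the exit at $y'$ is unconstrained.
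\end{proof}

\section{The partition}
\label{par}

Suppose that $V\ne\emptyset$. Call a monomial {\em full} if it has degree $k_u$ in the edges leaving $u$ for each $u\in V$ and contains an edge ending at $r$. The weight of every forest is full. In a full monomial fewer than $\sum_{u\in V}k_u$ of the factors are edges ending in $V$. So there is some $w\in V$ such that at most $k_w-1$ of the factors, loops included, end at $w$. The smallest such $w$ is the {\em pivot} of the monomial.

The map $\tau:\cF(X)\to\cA(G)$ is defined in Figure~\ref{alg}. The choice of the pivot gives $|B|+p\le k_w-1$, that is, $p\le|Y|-1$. So Proposition~\ref{self} applies in step 3 and leaves at least one exit for use in step 5.

\begin{figure}[t]
\begin{enumerate}
\item[] {\bf Algorithm $\tau$}
\item[] Input: a forest $F$ of a fibration $X$ over a network $G$.
\item[] Output: an arborescence $\tau(F)$ of $G$.
\item If $V=\emptyset$, then return the empty arborescence.
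\item Let $w$ be the pivot of $\wt F$, and let $B$ and $p$ be such that $F\in\cF_{B,p}$.
\item Apply Proposition~\ref{self} to $F$, obtaining $(F',h_1,\dots,h_{|Y|-p})$.
\item Compute $T'=\tau(F')$ recursively in the fibration $X^B$ over $G'$.
\item Compute $(T,g_1,\dots,g_q)=\sigma^{-1}(T',h_1)$ and return $T$.
\end{enumerate}
\caption{Extracting an arborescence from a forest}
\label{alg}
\end{figure}

Since $\wt T$ divides $x_{h_1}\ol{\wt T'}$, induction shows that $\wt\tau(F)$ divides $\wt F$. We call $\wt F/\wt\tau(F)$ the {\em remainder} of $F$. For a monomial $\mu$, let the {\em block} $\beta_\mu$ consist of the forests with remainder $\mu$.

The algorithm never needs to construct all of $G'$. It only handles edges which are held by lifts or set aside as exits, and these are walks made out of the edges of $F$. There are $|V|$ levels of recursion, and each performs at most one switch per lift and one inverse switch per vertex. Hence $\tau$ is computable in polynomial time.

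\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (u) at (0,0.5) {$u$};
\node (v) at (2.4,0.5) {$v$};
\node (r) at (1.2,-1.4) {$r$};
\draw[->] (u) to[bend left=20] node[above]{$a$} (v);
\draw[->] (v) to[bend left=20] node[below]{$b$} (u);
\draw[->] (u) -- node[left]{$c$} (r);
\draw[->] (v) -- node[right]{$d$} (r);
\node (u1) at (5.5,1) {$u_1$};
\node (v1) at (8.3,1) {$v_1$};
\node (u2) at (8.3,-1.8) {$u_2$};
\node (v2) at (5.5,-1.8) {$v_2$};
\node (s) at (6.9,-0.4) {$r$};
\draw[->] (u1) -- node[above]{$a$} (v1);
\draw[->] (v1) -- node[right]{$b$} (u2);
\draw[->] (u2) -- node[below]{$a$} (v2);
\draw[->] (v2) -- node[left]{$b$} (u1);
\draw[->] (u1) -- node[above right]{$c$} (s);
\draw[->] (u2) -- node[below left]{$c$} (s);
\draw[->] (v1) -- node[below right]{$d$} (s);
\draw[->] (v2) -- node[above left]{$d$} (s);
\end{tikzpicture}

\vspace{10pt}

$
\begin{array}{c|c|c|c}
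\mu & T=ad & T=bc & T=cd\\
\hline
ab & aa|bd,\ \ aa|db & ac|bb,\ \ ca|bb & ca|bd,\ \ ac|db\\
ad & aa|dd & ac|bd & ca|dd\\
bc & ca|db & cc|bb & cc|db\\
cd & ac|dd & cc|bd & cc|dd
\end{array}
$
\end{center}
\caption{A network, a fibration over it, and the partition of its forests}
\label{exa}
\end{figure}

As an example, consider Figure~\ref{exa}, where we identify edges with their weights and use the orders $u<v$ and $u_1<u_2<v_1<v_2$. A forest is written as $F(u_1)F(u_2)|F(v_1)F(v_2)$. Take $F=ac|bd$. The pivot is $u$, and the only waiting lift is $v_1$, with landing point $u_2$. So $F'$ gives the new edge $bc$ to $v_1$ and the edge $d$ to $v_2$, while $h_1=a$. The recursive call returns the edge $bc$. In step 5 we undo a switch in which $v$ holds $bc$ and $u$ holds $a$. Since $a$ leads back to $v$, the two exits are interchanged. We obtain $T=bc$ and $g_1=a$, and the remainder is $ad$. The table lists all fifteen forests, with one block in each row. It displays the factorization
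$$
\wt\cF(X)=(ad+bc+cd)(2ab+ad+bc+cd).
$$

We can now prove the main result.

\begin{thm}
\label{main}
For any fibration $X$ over a network $G$, the blocks $\beta_\mu$ partition $\cF(X)$, and $\wt\cA(G)$ divides the weight of each block. More precisely, $Q(X)$ is a polynomial, and for every $T\in\cA(G)$ the number of $F\in\beta_\mu$ with $\tau(F)=T$ is the coefficient of $\mu$ in $Q(X)$.
\end{thm}
\begin{proof}
It suffices to prove the second sentence. We induct on $|V|$, the case $V=\emptyset$ being trivial. For any $w\in V$ and any loop pattern $B$ at $w$, we know by induction that $Q(X^B)$ is a polynomial. Let $Q_{B,m}$ be its part of degree $m$ in the new edges. Then~\eqref{Qrec} becomes
\begin{equation}
\label{graded}
Q(X)=\sum_B\sum_{m\ge0}\wt B\cdot D^{|Y_B|-1-m}\ \ol{Q_{B,m}}.
\end{equation}

We first show that $Q(X)$ is a polynomial. If $|V|=1$, then there are no entrances, so only $m=0$ occurs in~\eqref{graded}. If $|V|\ge2$, then apply~\eqref{graded} at two different vertices. The reduced denominator of $Q(X)$ divides a power of each of the two corresponding sums $D$. These are sums of disjoint sets of indeterminates and so are relatively prime. Thus $Q(X)$ is a polynomial. It is homogeneous of degree $k_u-1$ in the edges leaving each $u\in V$.

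Now fix $T$ and $\mu$. We may assume that $\mu$ has these same degrees, since otherwise both numbers in the theorem are zero. Then $\mu\wt T$ is full, and from now on $w$ is its pivot. Let $\ell$ and $m$ be the degrees of $\mu$ in the loops at $w$ and in the entrances, respectively. Let $q$ be the number of entrances in $T$ and put $p=m+q$. Since $T$ has no loops, the definition of the pivot gives $\ell+p\le k_w-1$.

Let $\mathcal S$ be the union of the sets $\cF_{B,p}$ with $|B|=\ell$. Steps 3--5 of the algorithm can be performed at $w$ on every $F\in\mathcal S$, whether or not $w$ is the pivot of $\wt F$. Call the result $\tau_w(F)$. Every forest of weight $\mu\wt T$ lies in $\mathcal S$ and satisfies $\tau(F)=\tau_w(F)$. So the number we want is the coefficient of $\mu\wt T$ in $\wt\tau_w^{-1}(T)$.

By Proposition~\ref{self} and~\eqref{sigma}, an element of $\tau_w^{-1}(T)$ is specified uniquely by the following choices.
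\begin{enumerate}
\item A loop pattern $B$ with $|B|=\ell$.
\item Exits $g_1,\dots,g_q$. These determine $(T',h_1)=\sigma(T,g_1,\dots,g_q)$.
\item A forest $F'\in\cF_p(X^B)$ with $\tau(F')=T'$.
\item Exits $h_2,\dots,h_{|Y_B|-p}$.
\end{enumerate}
Since $T'$ has $q$ new edges, induction shows that the forests in the third choice have total weight $\wt T'\cdot Q_{B,m}$. Also $x_{h_1}\ol{\wt T'}=x_{g_1}\cdots x_{g_q}\wt T$. Summing over all the choices gives
\begin{align*}
\wt\tau_w^{-1}(T)&=\wt T\sum_{|B|=\ell}\wt B\cdot D^q\cdot\ol{Q_{B,m}}\cdot D^{|Y_B|-p-1}\\
&=\wt T\sum_{|B|=\ell}\wt B\cdot D^{|Y_B|-1-m}\ \ol{Q_{B,m}}.
\end{align*}
The polynomial $D$ involves neither loops nor entrances. So by~\eqref{graded}, the last sum is exactly the part of $Q(X)$ of degree $\ell$ in the loops at $w$ and degree $m$ in the entrances. This part contains the term in $\mu$, and comparing coefficients of $\mu\wt T$ finishes the induction.
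\end{proof}

Summing over the blocks gives the equation we were seeking.

\begin{cor}
\label{fibers}
For every $T\in\cA(G)$ we have
$$
\wt\tau^{-1}(T)=\wt T\cdot Q(X).
$$
In particular, the coefficients of $Q(X)$ are nonnegative integers. \hfill\qed
\end{cor}

The algorithm makes no use of the values of the weights. So the next consequence holds for all choices of weights with one and the same map.

\begin{cor}
Give the edges positive real weights and choose $F\in\cF(X)$ with probability proportional to its weight. Then $\tau(F)$ is distributed on $\cA(G)$ with probability proportional to weight, and it is independent of the remainder of $F$. \hfill\qed
\end{cor}

\section{Covers and their roots}
\label{cov}

Let $\tG$ be a $k$-fold cover of $\Gamma$, and suppose that $A_v(\Gamma)\ne0$. Form a network $G$ by adding to $\Gamma$ a root $r$ and a single edge $\varepsilon$ from $v$ to $r$. Let $X_r$ be a copy of $X_v$, with $f_\varepsilon$ the identification between them. This extends the cover to a fibration $X$ over $G$.

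Deleting $\varepsilon$ identifies $\cA(G)$ with the arborescences of $\Gamma$ rooted at $v$. It also identifies the forests which use $\varepsilon$ exactly once with the arborescences of $\tG$ rooted at lifts of $v$. So we may regard $\tau$ as a map between these two sets of arborescences. Let $R$ be the result of setting $x_\varepsilon=0$ in $Q(X)$.

\begin{thm}
\label{cover}
Let $T$ be an arborescence of $\Gamma$ rooted at $v$.
\begin{enumerate}
\item[(a)] The arborescences $F$ of $\tG$ which are rooted at a lift of $v$ and satisfy $\tau(F)=T$ have total weight $\wt T\cdot R$.
\item[(b)] If the cover is regular, then those rooted at any given lift $\tv$ have total weight $\wt T\cdot R/k$.
\end{enumerate}
\end{thm}

Part (a) follows by extracting the terms of degree one in $x_\varepsilon$ from Corollary~\ref{fibers}. Part (b) needs more care, because $\tau$ uses an order on the lifts and so need not be invariant under deck transformations. We will show that this does not affect the generating functions.

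Call a forest of any fibration {\em simple} if exactly one lift holds an edge ending at $r$. All its paths from lifts outside $X_r$ then end at the same element of $X_r$, which we call its {\em foot}.

\begin{lem}
\label{foot}
Suppose that $|V|\ge2$ and that Proposition~\ref{self} sends $F$ to $(F',h_1,h_2,\dots)$. Then $F$ is simple if and only if $F'$ is simple and no $h_i$ ends at $r$. In this case $F$ and $F'$ have the same foot.
\end{lem}
\begin{proof}
The bijection preserves the total number of edges ending at $r$, and $F'$ has at least one such edge since $|V|\ge2$. This gives the first assertion.

For the second, follow the unique edge ending at $r$ through the procedure. Once it is held by a lift outside $X_w$ it never moves. Suppose that it is an exit $g$ held by $y\in S$. Then every path from a lift of a vertex in $V\setminus\{w\}$ passes through $y$. So $y$ is the landing point of a waiting lift and cannot be chosen as $y'$. Hence $g$ can leave $y$ only by becoming the second half of a new edge held by a lift with landing point $y$. That edge still leads to $f_g(y)$.
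\end{proof}

\begin{lem}
\label{order}
For $T\in\cA(G)$ and $\xi\in X_r$, let $N(T,\xi)$ be the weight of the set of simple forests $F$ with foot $\xi$ and $\tau(F)=T$. Then $N(T,\xi)$ does not depend on the order chosen for the lifts of $X$.
\end{lem}
\begin{proof}
Induct on $|V|$. If $|V|=1$, then $\tau(F)$ is the unique edge of $F$ ending at $r$, whatever the order. Now let $|V|\ge2$. Fix a full monomial $\nu$ having just one factor which ends at $r$, and bypass its pivot. By Proposition~\ref{self} and Lemma~\ref{foot}, the coefficient of $\nu$ in $N(T,\xi)$ counts the tuples $(B,F',h_1,h_2,\dots)$ of weight $\nu$ such that $F'$ is simple with foot $\xi$ and the first entry of $\sigma^{-1}(\tau(F'),h_1)$ is $T$. The map $\sigma$ depends only on the order of $V$. So this number is a sum of coefficients of the polynomials $N(T',\xi)$ for the fibrations $X^B$, taken over a range which does not depend on the order of the lifts. We are done by induction.
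\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}(b)]
Let $\gamma$ be a deck transformation, acting on $X_r$ as it does on $X_v$. Running the algorithm on $F$ with a given order of the lifts produces the same arborescence as running it on $\gamma F$ with the order transported by $\gamma$. So Lemma~\ref{order} gives $N(T,\xi)=N(T,\gamma\xi)$. If the cover is regular, then the $k$ polynomials $N(T,\xi)$ are therefore equal. By part (a) their sum is $x_\varepsilon\wt T\cdot R$, where $T$ is regarded as an arborescence of $\Gamma$.
\end{proof}

For undirected graphs, Berman~\cite{ber} proved that the number of spanning trees of a connected graph divides that of any finite cover. Cimasoni and Kassel~\cite{ck} proved the same for spanning forests with a root chosen in each component. Both proofs use linear algebra. Our map gives combinatorial versions of the second result and of the regular case of the first.

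\begin{cor}
Let $\widetilde H$ be a finite cover of a connected undirected graph $H$. There is a polynomial-time map from the rooted spanning forests of $\widetilde H$ to those of $H$ whose fibers all have the same size. If the cover is regular, then there is also such a map for spanning trees. In both cases every edge of the output is the projection of an edge of the input.
\end{cor}
\begin{proof}
Replace each edge by two opposite directed edges. For forests, add a root $r$ with a single lift and an edge from each vertex to $r$, and apply Corollary~\ref{fibers}. For trees, orient each tree toward a fixed vertex and apply Theorem~\ref{cover}(b). In both cases set all the weights equal to one.
\end{proof}

\section{Double covers}
\label{dou}

Suppose now that $k_u=2$ for all $u\in V$. The maps $f_e$ are still arbitrary. A {\em vector field} is a choice of one edge leaving each vertex of $V$, with cycles allowed. Composing the maps around a cycle $C$ gives a map from $X_u$ to itself for each vertex $u$ of $C$. Let $m(C)\in\{0,1,2\}$ be the number of lifts which it moves. This does not depend on $u$, since $f\circ g$ and $g\circ f$ always have the same number of fixed points. A {\em labeled vector field} is a vector field together with a label from $\{1,\dots,m(C)\}$ on each cycle $C$. In particular, it has no cycle with $m(C)=0$.

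\begin{thm}
\label{double}
If $k_u=2$ for all $u\in V$, then there is an explicit weight-preserving bijection $F\mapsto(\tau(F),U)$ from $\cF(X)$ to the set of all pairs consisting of an arborescence of $G$ and a labeled vector field.
\end{thm}
\begin{proof}
Induct on $|V|$, the case $V=\emptyset$ being trivial. The weights of both forests and pairs are full monomials. So it suffices to match the objects having a given full weight $\nu$. Let $w$ be its pivot. Then at most one factor of $\nu$ ends at $w$.

Proposition~\ref{self} encodes a forest by $B$, $F'$, and the exits $h_i$. By induction, $F'$ is encoded by $T'=\tau(F')$ and a labeled vector field $U'$ of $G'$. We convert these data into a pair $(T,U)$ in three cases.
\begin{enumerate}
\item[(a)] No factor of $\nu$ ends at $w$. Then $B$ is empty and there are two exits $h_1,h_2$. Add $h_1$ to $T'$ and $h_2$ to $U'$.
\item[(b)] Some factor of $\nu$ is a loop $e$ at $w$. Then $B$ gives $e$ to one of the lifts moved by $f_e$, say the $i$th smallest, and there is one exit $h_1$. Add $h_1$ to $T'$, and add $e$ to $U'$ as a cycle with label $i$.
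\item[(c)] Some factor of $\nu$ is an entrance $e$. Then $B$ is empty, there is one exit $h_1$, and exactly one of $T'$ and $U'$ contains a new edge $eg$. If it is $U'$, then replace $eg$ by the two edges $e$ and $g$, and add $h_1$ to $T'$. If it is $T'$, then let $(T,g_1)=\sigma^{-1}(T',h_1)$ and add $g_1$ to $U'$.
\end{enumerate}
In every case $T=\tau(F)$. Apart from the loop in (b), the cycles of $U$ correspond to those of $U'$, and we let them keep their labels. Corresponding cycles have the same value of $m$, because new edges occur only in (c), where $\phi$ is the identity and $f_{eg}=f_g\circ f_e$.

Finally, each case can be reversed on every pair $(T,U)$ of weight $\nu$. In (a), the vertex $w$ has no incoming edge in $T$ or $U$, so its two outgoing edges can simply be removed. In (b), the loop must belong to $U$, and its label determines $B$. In (c), the edge $e$ belongs to exactly one of $T$ and $U$. If it belongs to $U$, then we join it to the edge of $U$ leaving $w$. If it belongs to $T$, then we apply $\sigma$ to $T$ and that edge.
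\end{proof}

For a double cover the maps are bijections, so $m(C)$ is $0$ or $2$. It is $2$ precisely when $C$ is {\em negative}, meaning that its preimage is a single cycle of twice the length. Apply Theorem~\ref{double} to the network of Section~\ref{cov} and restrict to the objects using $\varepsilon$ once. Since the deck transformation interchanges the two lifts of $v$, we obtain a bijective proof of the following formula. It was previously derived by combining~\cite[Corollary 1.5]{cdh} with Chaiken's determinant expansion~\cite{cha}.

\begin{cor}
If $\tG$ is a double cover of $\Gamma$, $A_v(\Gamma)\neq0$, and $\tv$ is a lift of $v$, then
$$
2A_{\tv}(\tG)=A_v(\Gamma)\sum_U 2^{c(U)}\wt U.
$$
The sum is over all choices $U$ of one edge leaving each vertex of $\Gamma$ such that every cycle of $U$ is negative, and $c(U)$ is the number of cycles. \hfill\qed
\end{cor}

\section{Comments and future work}

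We close with two refinements which we have not achieved and one which is impossible.

\subsection{Matching the fibers}

Theorem~\ref{main} shows that the sets $\beta_\mu\cap\tau^{-1}(T)$ have the same size for all $T$. Its proof uses~\eqref{Qrec}, which is obtained from bijections by a division. Ranking each of these sets lexicographically gives a bijection between any two of them, but not an efficient one. Theorem~\ref{double} gives an efficient one when the fibers have size two. The obstacle in general is that the sequence of pivots depends on $T$ as well as on $\mu$.

\begin{prob}
For $k\ge3$, find a polynomial-time bijection between $\tau^{-1}(T_1)$ and $\tau^{-1}(T_2)$ which preserves remainders.
\end{prob}

\subsection{Irregular covers}

For an irregular cover, Theorem~\ref{cover} treats the $k$ lifts of $v$ together. By Theorem~\ref{known}(a) they contribute equally to the total weight, so $R/k$ is the ratio in that theorem. But our proof that they contribute equally to each fiber of $\tau$ uses deck transformations.

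\begin{prob}
Find an explicit map satisfying~\eqref{goal} on the arborescences of an irregular cover with one prescribed root.
\end{prob}

\subsection{Signs}

In view of Section~\ref{dou}, one might hope for a similar partition when the base is a signed graph and arborescences are replaced by vector fields whose cycles are all negative, weighted by $2^{c(U)}$. There is none in general. Take one vertex with two negative loops of weights $x_1$ and $x_2$, and the triple cover in which they act by opposite $3$-cycles. Give each lifted edge the sign of its projection. A vector field of the cover using both kinds of edge has a single cycle, of length two, and this cycle is positive. So the generating functions for the base and the cover are $2(x_1+x_2)$ and $2(x_1^3+x_2^3)$. Their quotient is $x_1^2-x_1x_2+x_2^2$, which has a negative coefficient.

\end{document}
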